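\documentclass[a4paper]{amsart}

\usepackage{geometry}
\usepackage{enumitem}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\colim}{colim}

\renewcommand{\S}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cat}[1]{\mathscr{#1}}
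\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Tow}{\mathrm{Tow}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\B}{\mathrm{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}

\title{A Lefschetz formula for Frobenius in the $p$-complete sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a proper scheme over the field with $q=p^m$ elements. The automorphisms of $X$ permute its rational points, so the number of points refines to a class in stable cohomotopy. We compare this class with the trace of Frobenius on the $p$-adic \'etale cohomotopy of $X$. If Frobenius acts bijectively on $H^*(X,\cO_X)$, then the difference has Adams filtration at least $m-\lfloor\log_p(n/2+1)\rfloor$ on the $n$-skeleton. For $n=0$ this is the congruence modulo $q$ of Ax, Esnault and Berthelot--Bloch--Esnault. For arbitrary $X$, the difference tends to zero as the field grows.

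The proof uses topological Hochschild homology with coefficients to spread the Frobenius over the edges of a polygon. We classify the natural lifts of Frobenius to $\E_\infty$-rings and show that polygons of such lifts approximate an Adams tower of the sphere.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Our aim is to prove congruences of Chevalley--Warning type in the sphere spectrum. Let $k$ be the field with $q=p^m$ elements, let $K$ be an algebraic closure, and let $U$ be a $k$-scheme of finite type. With its Frobenius action, $U(K)$ is a quasifinite $\Z$-set in the sense of~\cite{DS88,KMN23}. Its class in $\pi_0\TR(\S)=W(\Z)$ is the zeta function of $U$, and its ghost coordinates are the numbers $|U(\F_{q^j})|$. If a group $G$ acts on $U$, then the sets $U(\F_{q^j})$ are finite $G$-sets, and by the Barratt--Priddy--Quillen theorem they define maps
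\[
	[U(\F_{q^j})] : \B G \to \Omega^\infty\S .
\]
This is the derived point count considered by Campbell--Wolfson--Zakharevich~\cite{CWZ19}. In degree one it records the signs of the permutations induced by $G$, and in higher degrees it involves the higher stable stems.

A trace formula with values in a discrete ring sees only degree zero. The difficulty in going further is greatest at the prime $p$, where \'etale cohomology has no Poincar\'e duality and crystalline cohomology is linear over $\Z$. We show that there is nevertheless a trace formula at $p$. It is a congruence, as it is classically, and the role of divisibility by $q$ is played by the Adams filtration.

\subsection{The trace formula}
We write $F$ for the $k$-linear Frobenius endomorphism of a $k$-scheme and $\S_p$ for the $p$-complete sphere. For a space $B$ we put $\pi^0_p(B)=[\Sigma^\infty_+B,\S_p]$. Recall that a map of spectra has Adams filtration at least $t$ if it is a composite of $t$ maps which vanish on mod $p$ homology. In $\pi_0\S_p=\Z_p$, this means divisibility by $p^t$.

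\begin{definition}
A \emph{pair} $(X,\cI)$ is a proper $k$-scheme $X$ with a coherent ideal $\cI$. It is \emph{ordinary} if $F$ acts bijectively on $H^*(X,\cI)$. We write $X'$ for the closed subscheme defined by $\cI$ and $U$ for its complement, and we set
\[
	\Gamma_c(U_K,\S_p)=\fib\big(\Gamma_{\text{\'et}}(X_K,\S_p)\to\Gamma_{\text{\'et}}(X'_K,\S_p)\big).
\]
Here $\Gamma_{\text{\'et}}(-,\S_p)$ is the limit over $r$ of \'etale hypercohomology with coefficients in $\S/p^r$.
\end{definition}

The spectrum $\Gamma_c(U_K,\S_p)$ is bounded below and $p$-complete, and its mod $p$ homology is the finite group $H^{-*}_c(U_K,\F_p)$. It is therefore a perfect $\S_p$-module. Suppose that a discrete group $G$ acts on the pair by $k$-automorphisms. The action commutes with $F$, so the trace of $F^j$ on $\Gamma_c(U_K,\S_p)$ is a map $L(F^j):\B G\to\Omega^\infty\S_p$. We study the difference
\[
	\delta_j=[U(\F_{q^j})]-L(F^j)\in\pi^0_p(\B G).
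\]
Our main result is the following (cf.~\textsection\ref{subsection:ordinary}).

\begin{introtheorem}\label{theorem:A}
Let $G$ act on an ordinary pair over the field with $p^m$ elements. For every CW-complex $B$ of dimension $n$ and every map $B\to\B G$, the class $\delta_1|_B$ has Adams filtration at least
\[
	m-\lfloor\log_p(n/2+1)\rfloor .
\]
In particular, it has Adams filtration at least $m$ if $n<2p-2$.
\end{introtheorem}

The scheme may be singular or nonreduced, the group may be infinite, and the bound depends on neither of them.

\begin{example}\label{example:intro}
We list some ordinary pairs.
\begin{enumerate}[leftmargin=2em, topsep=5pt, itemsep=5pt]
	\item If $H^*(X,\cI)=0$, then $L(F)=0$. This applies when $U$ is the complement of a hypersurface of degree at most $r$ in $\mathbb{P}^r$, which is the setting of the Chevalley--Warning theorem.
	\item If $\cI=\cO_X$ and $H^*(X,\cO_X)=k$, then $L(F)=1$, and Theorem~\ref{theorem:A} is a statement about $[X(k)]-1$. This applies to every Fano complete intersection.
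	\item If $X$ is Frobenius split, for instance an ordinary abelian variety, then $(X,\cO_X)$ is ordinary.
\end{enumerate}
\end{example}

For $n=0$, Theorem~\ref{theorem:A} says that $|U(k)|$ is congruent modulo $q$ to the trace of $F$ on $p$-adic \'etale cohomology. Modulo $p$, this is the formula of Katz, Deligne and Fulton (cf.~\cite{Del77,Ful78}). Modulo $q$, it follows from the work of Berthelot--Bloch--Esnault on Witt vector cohomology~\cite{BBE07}, which extends congruences of Ax~\cite{Ax64} and Esnault~\cite{Esn03}. We use none of these results, and no crystalline or rigid cohomology.

In positive degrees, the closest published results known to us concern signs. Birational permutations of rational surfaces over $\F_{2^m}$ with $m\geq2$ are even, by work of Asgarli--Lai--Nakahara--Zimmermann~\cite{ALNZ22} and Genevois--Lonjou--Urech~\cite{GLU21}. For automorphisms this is the case $B=S^1$ of Example~\ref{example:intro}(2), because $\eta$ has Adams filtration one. In other directions, Hoyois~\cite{Hoy14} proves a trace formula in the endomorphism ring of the motivic sphere, and~\cite{CWZ19} lifts the $\ell$-adic zeta function to a map of spectra for $\ell\neq p$ and proposes to look for $p$-adic analogues.

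Together with the vanishing line of the Adams spectral sequence, Theorem~\ref{theorem:A} gives an exact formula in a range of positive degrees.

\begin{introcorollary}\label{corollary:B}
In the situation of Theorem~\ref{theorem:A}, assume that $B$ is connected and that
\[
	n<(2p-2)\big(m-\lfloor\log_p(n/2+1)\rfloor\big)-3 .
\]
Then $[U(k)]$ and $L(F)$ differ in $\pi^0_p(B)$ by a constant in $q\Z_p$.
\end{introcorollary}

\begin{example}
The range in Corollary~\ref{corollary:B} is $(2p-2)m-O(\log m)$, and its leading term is optimal. Let $G=\Z/p$ act by translations on $U=\mathbb{A}^1\subseteq\mathbb{P}^1$, so that $\delta_1=p^{m-1}[G]$. The reduced complex $K$-theory of the $2N$-skeleton of the infinite lens space $\B G$ is $\mathfrak{p}/\mathfrak{p}^{N+1}$, where $\mathfrak{p}=(\zeta_p-1)\subseteq\Z[\zeta_p]$, and $\delta_1-q$ maps to $-q$. Hence $\delta_1$ is not constant on the skeleton of dimension $(2p-2)m$. Since $\delta_1$ restricts to $q$ on a point, the term $m$ in Theorem~\ref{theorem:A} cannot be increased either.
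\end{example}

Supersingular elliptic curves show that Theorem~\ref{theorem:A} needs its hypothesis, already for $n=0$. Without that hypothesis, we prove the trace formula in the limit (cf.~\textsection\ref{subsection:general}).

\begin{introtheorem}\label{theorem:C}
Let $G$ act on an arbitrary pair, and let $B\to\B G$ be a map from a finite connected complex. Then the Adams filtration of $\delta_j|_B$ tends to infinity with $j$. In particular, for all large $j$, the classes $[U(\F_{q^j})]$ and $L(F^j)$ differ in $\pi^0_p(B)$ by a constant, and this constant tends to zero in $\Z_p$.
\end{introtheorem}

When $B$ is a point, this follows from the constant coefficient case of Katz's conjecture on unit $L$-functions, a theorem of Emerton--Kisin~\cite{EK01} (see also~\cite{Del77,Tak12}).

\begin{remark}
We do not know whether the logarithmic term in Theorem~\ref{theorem:A} is necessary. Our results also require $G$ to preserve a compactification of $U$.
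\end{remark}

\subsection{Polygons of Frobenius lifts}
We now describe the proof. Let $E$ be a connective $\E_\infty$-ring with $\pi_0E=K$. Each $K$-algebra structure $e$ on $E$ gives a spectral scheme $X_e$ over $E$ by base change. The sphere is recovered by descent from all such $e$, so one would like to identify the schemes $X_e$ with each other. This is impossible in general, as it would give a lift of $X$ to the sphere.

Our starting observation is that a power of Frobenius can lift to a natural map between two of these schemes when the identity does not. A trace only needs such maps. Indeed, by the trace property of $\THH$ with coefficients (cf.~\cite{Kal15}, \cite[Theorem E]{KMN23} and~\cite{HNS24}), a polygon of maps whose composite lifts $F$ identifies the traces at its vertices. The $q$-power Frobenius is a composite of $m$ maps, so there is room for polygons with up to $m$ vertices. Each vertex accounts for one step of the Adams filtration.

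More precisely, we show that lifts of the $p^a$-power Frobenius are classified by an $\E_\infty$-ring whose homotopy is dual to the Steenrod operations of length at most $a$ (cf. Proposition~\ref{proposition:corepresentable}). For $s<m$, we then form the ring $T_s$ of functions on the polygons with vertices among $0,\dots,s$ and total length $m$, and we prove the following (cf. Theorem~\ref{theorem:detection}).

\begin{introtheorem}\label{theorem:D}
Let $B$ be a CW-complex of dimension less than $2p^{m-s}-2$. Every class in the kernel of $\pi^0_p(B)\to[\Sigma^\infty_+B,T_s]$ has Adams filtration at least $s+1$.
\end{introtheorem}

The computational inputs are Breen's description of the stable cohomology of the additive group~\cite{Bre78} and Priddy's theorem that the Steenrod algebra is Koszul~\cite{Pri70}. In~\textsection\ref{section:traces} we prove the trace formula in $T_s$. There we use the familiar principle that a fixed point formula expresses the functoriality of Hochschild homology (cf.~\cite{BN13}).

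\section{Frobenius lifts}
This section defines and classifies the natural lifts of Frobenius. They are modelled on the Tate-valued Frobenius $R\to R^{\mathrm{t}C_p}$ of Nikolaus--Scholze~\cite[\textsection IV.1]{NS18}. For a $k$-algebra $R$, that map is linear for a $k$-algebra structure on the target which differs from the evident one.

\begin{notation}
Let $\sigma$ be the $p$-power automorphism of $K$. Let $\S_K$ be the spherical Witt vectors of $K$, so that $\F_p\otimes\S_K\simeq K$ (cf.~\cite[Example 5.2.7]{Lur18}). As a spectrum, $\S_K$ is a $p$-completed sum of spheres, and the unit $\S_p\to\S_K$ admits a retraction.

Let $\cat{R}$ be the $\infty$-category of connective $\E_\infty$-rings $E$ with a map $E\to K$ which is an isomorphism on $\pi_0$. Each of them is uniquely an $\S_K$-algebra over $K$. Pushouts in $\cat{R}$ are relative tensor products, and binary coproducts are tensor products over $\S_K$. A \emph{section} of $E$ is a map $e:K\to E$ in $\cat{R}$. Pairs of sections $(e',e)$ are corepresented by
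\[
	D_\infty=K\otimes_{\S_K}K\simeq K\otimes\F_p .
\]
\end{notation}

\subsection{Towers}
We isolate the part of the structure of a commutative ring on which a lift of Frobenius depends.

\begin{definition}
A \emph{tower} is a sequence $(V_i)_{i\geq0}$ of $k$-vector spaces with linear maps
\[
	\mu:\Sym^{p^a}V_i\to V_{i+a}\qquad(a\geq0).
\]
We require that $\mu$ is the identity for $a=0$, and that $\mu\circ\Sym^{p^b}(\mu)$ is the composite of $\mu$ with the multiplication $\Sym^{p^b}\Sym^{p^a}V_i\to\Sym^{p^{a+b}}V_i$. A tower is \emph{finite} if each $V_i$ is finite-dimensional. We write $\Tow$ for the category of finite towers.
\end{definition}

The natural maps $\Sym^r(V\otimes W)\to\Sym^rV\otimes\Sym^rW$ make the levelwise tensor product into a symmetric monoidal structure on towers.

\begin{example}\label{example:towers}
A commutative $k$-algebra $R$, possibly without unit, defines a constant tower, in which $\mu$ is the multiplication. If $R$ is unital, this tower is a commutative algebra in towers, and every ideal $J$ gives a module over it. For $r\geq1$, the tower $J^r/J^{r+1}$ has $\mu=0$ for all $a\geq1$.
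\end{example}

\begin{definition}
Let $e$ be a section of $E\in\cat{R}$ and let $i\geq0$. Define a symmetric monoidal functor
\[
	H_{e,i}:\Tow\to\Mod_E,\qquad V\mapsto V_i\otimes_{k,\,e\sigma^{-i}}E .
\]
A \emph{Frobenius lift} of length $a\geq0$ is a symmetric monoidal natural transformation $H_{e,i}\to H_{e',i+a}$.
\end{definition}

For $E=K$, the formula $v\mapsto\mu(v^{p^a})$ defines a Frobenius lift. We will see that it is the only one.

\begin{remark}\label{remark:extension}
Every tower is the filtered union of its finite subtowers. Indeed, finite-dimensional subspaces of the $V_i$ can be enlarged to a finite subtower by induction on $i$. For the same reason, the tensor products of finite subtowers are cofinal among the finite subtowers of $V\otimes W$. Left Kan extension therefore extends the functors $H_{e,i}$, and the symmetric monoidal transformations between them, to all towers. The extended functors are given by the same formula. In particular, a Frobenius lift induces maps of $\E_\infty$-algebras over $E$
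\[
	R\otimes_{k,\,e\sigma^{-i}}E\to R\otimes_{k,\,e'\sigma^{-i-a}}E
\]
which are natural in the commutative $k$-algebra $R$.
\end{remark}

\subsection{The length filtration of the Steenrod algebra}
Let $\A$ be the mod $p$ Steenrod algebra. As generators we take the $\mathrm{Sq}^i$ with $i\geq1$ if $p=2$. If $p$ is odd, we take the $\mathrm{P}^i$ with $i\geq1$ and the $\beta\mathrm{P}^i$ with $i\geq0$. Let $\A_{\leq a}$ be the span of the products of at most $a$ generators, with $\A_{\leq a}=0$ for $a<0$. The admissible monomials of length at most $a$ form a basis of $\A_{\leq a}$. The first admissible monomial of greater length is $\mathrm{Sq}^{2^a}\cdots\mathrm{Sq}^1$ or $\mathrm{P}^{p^{a-1}}\cdots\mathrm{P}^1\beta$. Consequently,
\begin{equation}\label{equation:range}
	\A/\A_{\leq a}\ \text{ vanishes in degrees less than }\ 2p^a-1 .
\end{equation}

We need two classical results. Let $\Gamma^r$ be the $r$th divided power functor, and let $K(\F_p,n)$ be a simplicial vector space with homotopy $\F_p$ in degree $n$. The natural map $\F_p[V]\to\Gamma^rV$ given by $[v]\mapsto v^{\otimes r}$ induces a map
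\begin{equation}\label{equation:breen}
	\pi_*(\F_p\otimes\F_p)\to\colim_n\pi_{n+*}\Gamma^r(K(\F_p,n)).
\end{equation}

\begin{theorem}[Breen~\cite{Bre78}]\label{theorem:breen}
For $r=p^a$, the dual of~\eqref{equation:breen} is injective with image $\A_{\leq a}$.
\end{theorem}

In the language of~\cite{Bre78}, the dual of the target is the part of polynomial degree $p^a$ of the stable cohomology of $K(\mathbb{G}_a,n)$ with coefficients in $\mathbb{G}_a$. This stable cohomology is the extended Steenrod algebra, in which $\mathrm{P}^0$ (or $\mathrm{Sq}^0$) is the Frobenius and counts as a generator. The part in question has as a basis the admissible monomials of length exactly $a$. The dual of~\eqref{equation:breen} is the restriction to $K(\Z/p,n)$, which sends the Frobenius to $1$.

\begin{theorem}[Priddy~\cite{Pri70}]\label{theorem:priddy}
There is a free resolution $\A\otimes\Lambda_\bullet\to\F_p$ of graded $\A$-modules with the following properties. The vector space $\Lambda_l$ is concentrated in degrees at least $l$, and for every $i\geq0$ the subspaces $\A_{\leq i-l}\otimes\Lambda_l$ form a subcomplex which is also a resolution of $\F_p$.
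\end{theorem}

This is the Koszul resolution. The second property expresses that the associated graded algebra of the length filtration is Koszul.

\subsection{The classification}

\begin{proposition}\label{proposition:corepresentable}
Fix $i,a\geq0$. The functor on $\cat{R}$ which sends $E$ to the space of triples $(e',e,\theta)$, where $\theta:H_{e,i}\to H_{e',i+a}$ is a Frobenius lift, is corepresented by an object $D_a$. The map $D_\infty\to D_a$ is, on homotopy groups, the $K$-linear dual of the inclusion
\[
	K\otimes_{\F_p}\A_{\leq a}\subseteq K\otimes_{\F_p}\A .
\]
There are no symmetric monoidal transformations $H_{e,i}\to H_{e',i'}$ with $i'<i$.
\end{proposition}

We omit $i$ from the notation, since we only use the stated properties of $D_a$.

\begin{proof}
Let $\Vect$ be the category of finite-dimensional $k$-vector spaces. Put $r=p^a$, and let $d,d':k\to E$ be the restrictions of $e\sigma^{-i}$ and $e'\sigma^{-i-a}$. Let $H,H':\Vect\to\Mod_E$ be the corresponding base change functors, so that $H_{e,i}=H\circ\ev_i$ and $H_{e',i+a}=H'\circ\ev_{i+a}$.

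The symmetric monoidal functor $\ev_i:\Tow\to\Vect$ has a left adjoint. It sends $V$ to the tower which is $\Sym^{p^b}V$ in position $i+b$ and zero in positions less than $i$. This left adjoint is oplax symmetric monoidal, and so are the unit and the counit. Precomposition with the adjunction identifies the space of Frobenius lifts with the space of oplax symmetric monoidal transformations
\[
	H\to H'\circ\Sym^r .
\]
For $i'<i$, the same argument leads to transformations $H\to0$. There are none, because such a transformation would factor the equivalence $H(k)\to E$ through zero.

All functors in sight take finite free values. Replacing a functor $\Phi$ by $V\mapsto\Phi(V^\vee)^\vee$, we arrive at the space of lax symmetric monoidal transformations $H'\circ\Gamma^r\to H$. Equivalently, this is the space of maps $\Gamma^r\to H$ of commutative algebras in $\Fun(\Vect,\Mod_k)$ with the Day convolution, where the values of $H$ are $k$-modules through $d'$. By the universal property of the Day convolution, there is a colimit preserving symmetric monoidal functor
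\[
	\ell:\Fun(\Vect,\Mod_k)\to\Mod_{k\otimes k},\qquad k[\Hom(W,-)]\mapsto k\otimes W^\vee ,
\]
with tensor products over the sphere. Its right adjoint sends $N$ to $V\mapsto N\otimes_kV$, formed with the second $k$-module structure. The algebra $H$ is the image under this right adjoint of $E$, regarded as a $k\otimes k$-algebra through $(d',d)$. The space of Frobenius lifts is therefore the space of $k\otimes k$-algebra maps $\ell\Gamma^r\to E$. We put
\[
	D_a=D_\infty\otimes_{k\otimes k}\ell\Gamma^r ,
\]
where $k\otimes k\to D_\infty$ is induced by $(\sigma^{-i-a},\sigma^{-i})$.

It remains to compute homotopy groups. The underlying $k$-module of $\ell\Phi$ is the stabilization $\colim_n\Sigma^{-n}\widetilde\Phi(K(k,n))$, where $\widetilde\Phi$ is the reduced part of $\Phi$. Indeed, both constructions preserve colimits, and they agree naturally on the functors $k[\Hom(W,-)]$. The unit of $\ell\Gamma^r$ is obtained by applying $\ell$ to the unit $k[V]\to\Gamma^rV$, which is $[v]\mapsto v^{\otimes r}$. Hence the composite $k\otimes\F_p\to k\otimes k\to\ell\Gamma^r$ induces the base change of~\eqref{equation:breen} to $k$. In particular $\pi_0\ell\Gamma^r=k$, with unit $x\otimes y\mapsto xy^r$.

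Now $k\otimes k$ is a product of $m$ copies of $k\otimes\F_p$, and the last formula shows that $\ell\Gamma^r$ and $D_\infty$ are algebras over the same factor. So $D_\infty\to D_a$ induces the base change of~\eqref{equation:breen} to $K$, and we conclude by Theorem~\ref{theorem:breen}.
\end{proof}

\section{Polygons and the Adams filtration}\label{section:polygons}
Here we assemble Frobenius lifts into polygons and prove Theorem~\ref{theorem:D}. For use in Theorem~\ref{theorem:C}, we allow the total length to be a multiple of $m$. Throughout~\textsection\ref{section:polygons} and~\textsection\ref{section:traces}, we fix a positive multiple $h$ of $m$ and an integer $0\leq s<h$, and we write $[s]=\{0,\dots,s\}$.

\subsection{Chains and polygons}

\begin{construction}\label{construction:K}
Let $\sh$ be the endofunctor of towers with $(\sh V)_i=V_{i+h}$. Since $\sigma^h$ is the identity on $k$, we have $H_{e,i}\circ\sh=H_{e,i+h}$. Precomposition with $\sh$ defines an action of the monoid $\mathbb{N}$ on $\Fun^{\otimes}(\Tow,\Mod_E)$. In the cartesian unstraightening of this action, a morphism of degree $n\in\mathbb{N}$ from $c$ to $c'$ is a symmetric monoidal transformation $c\to c'\circ\sh^n$. Let $\cat{K}(E)$ be the full subcategory spanned by the $H_{e,i}$ with $i\in[s]$. It is functorial in $E\in\cat{R}$.
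\end{construction}

\begin{definition}
Let $S=\{i_0<\dots<i_l\}$ be a nonempty subset of $[s]$. An \emph{$S$-chain} over $E$ consists of sections $e_0,\dots,e_l$ and morphisms of degree zero
\[
	H_{e_0,i_0}\to H_{e_1,i_1}\to\cdots\to H_{e_l,i_l}
\]
in $\cat{K}(E)$. An \emph{$S$-polygon} is an $S$-chain together with a morphism $H_{e_l,i_l}\to H_{e_0,i_0}$ of degree one.
\end{definition}

By Proposition~\ref{proposition:corepresentable}, chains and polygons are corepresented by
\[
	C(S)=D_{i_l-i_{l-1}}\otimes_K\cdots\otimes_KD_{i_1-i_0},\qquad T(S)=C(S)\otimes_{D_\infty}D_{h-(i_l-i_0)},
\]
where $D_\infty\to C(S)$ classifies $(e_0,e_l)$, and $C(S)=K$ if $l=0$. We can omit vertices of a chain or a polygon by composing morphisms, and we can forget the last edge of a polygon. This makes $C$ and $T$ into functors on the poset of nonempty subsets of $[s]$, with a natural map $C\to T$. Passing to limits over this poset, we obtain maps of $\E_\infty$-rings
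\[
	\S_K\to C_s=\lim_SC(S)\to T_s=\lim_ST(S).
\]
We will study both maps by means of the following lemma, in which
\[
	\A(S)=\A_{\leq i_l-i_{l-1}}\otimes\cdots\otimes\A_{\leq i_1-i_0}.
\]

\begin{lemma}\label{lemma:bar}
Consider the following complexes, whose differentials omit an element of $S$ and are given by the face maps of the bar construction.
\begin{enumerate}[leftmargin=2em, topsep=5pt, itemsep=5pt]
	\item The complex with $\bigoplus_{|S|=l+1}\A\otimes\A(S)$ in degree $l\geq0$, augmented to $\F_p$ in degree $-1$, is exact outside of degree $s$.
	\item Let $i<i'$ be elements of $[s]$ and put $r=i'-i$. Form the complex with $\bigoplus\A(S)$ in degree $l$, where $S$ runs through the subsets with $l+1$ elements, minimum $i$ and maximum $i'$, and only inner elements are omitted. Its homology is concentrated in degree $l=r$ and in internal degrees at least $r-1$.
\end{enumerate}
\end{lemma}

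\begin{proof}
Let $\cat{B}$ be the linear category with objects $0,\dots,s$ and $\cat{B}(i,i')=\A_{\leq i'-i}$. Let $M_i$ be the covariant $\cat{B}$-module which is $\F_p$ on the objects $i,\dots,s$ and zero on the others, with morphisms acting through the augmentation. By Theorem~\ref{theorem:priddy}, the module $M_i$ has a projective resolution whose term in degree $l$ is $\cat{B}(i+l,-)\otimes\Lambda_l$ if $i+l\leq s$, and zero otherwise.

Without its augmentation, the complex in (1) is the normalized bar complex which computes $\Tor^{\cat{B}}(\A,M_0)$. Here $\A$ denotes the contravariant module with constant value $\A$. The same groups are computed by $\A\otimes\Lambda_s\to\cdots\to\A\otimes\Lambda_0$, which is a truncated resolution of $\F_p$. This proves (1).

The complex in (2) computes $\Tor^{\cat{B}}(\F_p(i'),M_i/M_{i+1})$, where $\F_p(i')$ is the contravariant module concentrated at $i'$. The resolutions above show that $\Tor^{\cat{B}}(\F_p(i'),M_i)$ is $\Lambda_r$ in degree $r$, and that $\Tor^{\cat{B}}(\F_p(i'),M_{i+1})$ is $\Lambda_{r-1}$ in degree $r-1$. The long exact sequence proves (2).
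\end{proof}

\begin{remark}\label{remark:faces}
The sections of the universal chain give a map to $C(S)$ from the $S$-fold tensor power of $K$ over $\S_K$, naturally in $S$. By Proposition~\ref{proposition:corepresentable}, this map is surjective on homotopy groups and dual to $\A(S)\subseteq\A^{\otimes l}$, after extending scalars to $K$. The homotopy groups of the tensor powers form the cobar construction of the dual Steenrod algebra. It follows that the maps in the diagram $\pi_*C(-)$ are dual to the face maps of the bar construction. Likewise, the homotopy of $\F_p\otimes C(S)\simeq D_\infty\otimes_KC(S)$ is dual to $\A\otimes\A(S)$, compatibly with the face maps.
\end{remark}

\subsection{Comparison with the Adams tower}
We first treat chains.

\begin{proposition}\label{proposition:chains}
The map $\fib(\S_K\to C_s)\to\S_K$ has Adams filtration at least $s+1$.
\end{proposition}

\begin{proof}
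Put $I_s=\fib(\S_K\to C_s)$ and $I_{-1}=\S_K$. Then $I_s$ is the total fiber of the cube $S\mapsto C(S)$ indexed by all subsets of $[s]$, where $C(\varnothing)=\S_K$. Filtering by the cardinality of $S$ gives a spectral sequence which converges to the mod $p$ homology of $I_s$. By Remark~\ref{remark:faces} and Lemma~\ref{lemma:bar}(1), its second page is concentrated in the column of the last vertex $S=[s]$. So the map
\[
	\Sigma^{-s-1}C([s])\to I_s
\]
is surjective on homology. Its composite with the restriction $I_s\to I_{s-1}$ is null, since $[s]$ is not a subset of $[s-1]$. Hence $I_s\to I_{s-1}$ vanishes on homology. The same holds for each map in the sequence $I_s\to I_{s-1}\to\cdots\to I_{-1}$.
\end{proof}

Next we show that a chain can be closed up to a polygon uniquely, in a range which is exponential in the length of the last edge.

\begin{proposition}\label{proposition:closing}
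The fiber of $C_s\to T_s$ is $(2p^{h-s}-2)$-connective.
\end{proposition}

\begin{proof}
Let $J_a=\fib(D_\infty\to D_a)$. By Proposition~\ref{proposition:corepresentable} and~\eqref{equation:range}, this $D_\infty$-module is $(2p^a-1)$-connective. If $S$ has minimum $i$ and maximum $i'$, then the fiber of $C(S)\to T(S)$ is $C(S)\otimes_{D_\infty}J_{h-r}$, where $r=i'-i\leq s$. Filter the diagram of these fibers by $r$. This gives a finite filtration of $\fib(C_s\to T_s)$ whose graded pieces are sums of terms indexed by the pairs $i\leq i'$.

For $i=i'$, the term is $K\otimes_{D_\infty}J_h$, which is sufficiently connective. For $i<i'$, it is
\[
	\Sigma^{-1}W\otimes_{D_\infty}J_{h-r},
\]
where $W$ is the total fiber of the cube formed by the $C(S)$ with minimum $i$ and maximum $i'$. Here we use that omitting inner vertices does not affect the last edge. It suffices to show that $W$ is connective. In the spectral sequence for $\pi_*W$, a class in $\pi_tC(S)$ with $|S|=l+1$ has total degree $t-(l-1)$. By Remark~\ref{remark:faces} and Lemma~\ref{lemma:bar}(2), the second page is concentrated in $l=r$ and $t\geq r-1$. Hence $W$ is connective.
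\end{proof}

The case $h=m$ of the following result is Theorem~\ref{theorem:D}.

\begin{theorem}\label{theorem:detection}
Let $B$ be a CW-complex of dimension less than $2p^{h-s}-2$. If $y\in\pi^0_p(B)$ maps to zero in $[\Sigma^\infty_+B,T_s]$, then $y$ has Adams filtration at least $s+1$.
\end{theorem}

\begin{proof}
By Proposition~\ref{proposition:closing}, the class $y$ already maps to zero in $[\Sigma^\infty_+B,C_s]$. By Proposition~\ref{proposition:chains}, its image in $[\Sigma^\infty_+B,\S_K]$ has Adams filtration at least $s+1$. Now compose with a retraction $\S_K\to\S_p$.
\end{proof}

\section{Traces on polygons}\label{section:traces}
The goal of this section is a fixed point formula which holds coherently for all polygons (cf. Theorem~\ref{theorem:polygon_formula}). In~\textsection\ref{subsection:graded} we set up a form of $\THH$ with coefficients which supplies the coherences, and in~\textsection\ref{subsection:fixedpoints} we apply it to schemes.

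\subsection{THH with coefficients in families}\label{subsection:graded}
For a small stable $\infty$-category $\cat{C}$ with an exact endofunctor $f$, we follow~\cite{HNS24} and write
\[
	\THH(\cat{C},f)=\int^{x\in\cat{C}}\map(fx,x).
\]
For perfect modules over a ring spectrum, this is the usual cyclic bar construction with coefficients. The trace of endomorphisms gives a map $\THH(\Perf(E),\mathrm{id})\to E$ which is natural in the $\E_\infty$-ring $E$.

\begin{notation}
Let $\cat{K}$ be a small $\infty$-category whose morphisms have degrees in $\mathbb{N}$. Let $\cat{K}_0$ be the subcategory of morphisms of degree zero, and let $M(c,c')$ be the space of morphisms $c\to c'$ of degree one. We put
\[
	Y=\int^{c\in\cat{K}_0}M(c,c).
\]
This space is the realization of an $\infty$-category $\cat{Y}$ whose objects are the pairs $(g,u)$, with $g:c\to c'$ of degree zero and $u:c'\to c$ of degree one. A factorization $g=\beta g'\alpha$ gives a morphism $(g,u)\to(g',\alpha u\beta)$. A functor $V:\cat{K}\to\Perf(E)$ induces a map
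\[
	\tr(V):Y\to\Omega^\infty\THH(\Perf(E),\mathrm{id})\to\Omega^\infty E ,
\]
which sends $(g,u)$ to the trace of $V(ug)$.
\end{notation}

A cofiber sequence $V'\to V\to V''$ of such functors determines a homotopy
\begin{equation}\label{equation:additivity}
	\tr(V)\simeq\tr(V')+\tr(V''),
\end{equation}
naturally in all the data. This is the additivity theorem for $\THH$ (cf.~\cite{HNS24}), applied to the $\infty$-category of cofiber sequences in $\Perf(E)$.

\begin{construction}\label{construction:theta}
Let $c\mapsto\cat{C}_c$ be a functor from $\cat{K}$ to small stable $\infty$-categories and exact functors, and write $u_!$ for its value on a morphism $u$. Let $\cat{T}\to\cat{K}$ be the associated cocartesian fibration and let $\cat{T}_0$ be the preimage of $\cat{K}_0$. Define
\[
	\mathbf{M}\big((c,x),(c',x')\big)=\colim_{u\in M(c,c')}\map(u_!x,x'),\qquad\Theta(\cat{C})=\int^{z\in\cat{T}_0}\mathbf{M}(z,z).
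\]
The spectrum $\Theta(\cat{C})$ is functorial for functors over $\cat{K}$ which are exact on the fibers. We will use the following features.
\begin{enumerate}[leftmargin=2em, topsep=5pt, itemsep=5pt]
	\item A section $x$ of $\cat{T}\to\cat{K}$ has structure maps $u_!x_c\to x_{c'}$. These define a map $\Sigma^\infty_+M\to x^*\mathbf{M}$, and hence a map $[x]:\Sigma^\infty_+Y\to\Theta(\cat{C})$.
	\item If the structure maps of $x$ for morphisms $u$ of degree one are null, naturally in $(c,c',u)$, then $[x]$ inherits a nullhomotopy.
	\item A functor $\Gamma:\cat{T}\to\Perf(E)$ which is exact on the fibers induces a map
	\[
		\Theta(\cat{C})\to\THH(\Perf(E),\mathrm{id})\to E,
	\]
	whose composite with $[x]$ is $\tr(\Gamma\circ x)$.
\end{enumerate}
\end{construction}

\begin{lemma}\label{lemma:pointwise}
Let $\cat{C}\to\cat{C}'$ be a natural transformation. Suppose that $\THH(\cat{C}_c,u_!)\to\THH(\cat{C}'_c,u_!)$ is an equivalence for every object $c$ and every $u\in M(c,c)$. Then $\Theta(\cat{C})\to\Theta(\cat{C}')$ is an equivalence.
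\end{lemma}

\begin{proof}
For any map $M'\to M$ of space-valued $\cat{K}_0$-bimodules, define $\mathbf{M}'$ and $\Theta(\cat{C},M')$ by replacing $M$ with $M'$ in Construction~\ref{construction:theta}. The result preserves colimits in $M'$. It therefore suffices to treat the free bimodule $M'=\Map(-,b)\times\Map(b',-)$ on a point $u\in M(b,b')$. For $y\in\cat{C}_b$, put
\[
	P(y,(c',x'))=\colim_{f:b'\to c'}\map(f_!u_!y,x').
\]
We have $\Map_{\cat{T}_0}((c,x),(b,y))\simeq\colim_{g:c\to b}\Map(g_!x,y)$. The co-Yoneda lemma thus shows that the canonical map
\[
	\int^{y\in\cat{C}_b}\Map_{\cat{T}_0}(z,(b,y))\otimes P(y,z')\to\mathbf{M}'(z,z')
\]
is an equivalence. Taking the coend over $z=z'$ and using the co-Yoneda lemma once more, we find
\[
	\Theta(\cat{C},M')\simeq\int^{y\in\cat{C}_b}P(y,(b,y))\simeq\colim_{f:b'\to b}\THH(\cat{C}_b,(fu)_!).
\]
This equivalence is natural in $\cat{C}$, which proves the claim.
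\end{proof}

\subsection{The fixed point formula}\label{subsection:fixedpoints}
We now take $\cat{K}=\cat{K}(E)$, and write $Y(E)$ and $\cat{Y}(E)$ accordingly. Fix an integer $b\geq0$ and put $j=h/m+b$. Every construction and homotopy in this subsection is natural in $E\in\cat{R}$ and in automorphisms of the pair under consideration.

\begin{construction}\label{construction:schemes}
A tower $V$ with a map $\varphi:\sh V\to V$ determines a functor $\cat{K}(E)\to\Mod_E$. It sends $c$ to $c(V)$, and a morphism $c\to c'\circ\sh^n$ to the composite
\[
	c(V)\to c'(\sh^nV)\to c'(V)
\]
whose second map is induced by $\varphi$. This is symmetric monoidal in $(V,\varphi)$ by Remark~\ref{remark:extension}. We apply it to the constant towers of Example~\ref{example:towers}, with $\varphi(x)=x^{q^b}$.

Let $(X,\cI)$ be a pair. Gluing over the affine opens of $X$, we obtain spectral schemes $X_c$ over $E$, contravariant in $c\in\cat{K}(E)$, together with compatible quasicoherent modules $\cI_c$. For $c=H_{e,i}$, these are the base changes of $X$ and $\cI$ along $e\sigma^{-i}:k\to E$. Since $X$ is proper, we get a functor
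\[
	\Gamma(\cI):\cat{K}(E)\to\Perf(E),\qquad c\mapsto\Gamma(X_c,\cI_c).
\]
We use the same notation for a quotient of two ideals.
\end{construction}

By Proposition~\ref{proposition:corepresentable}, the category $\cat{K}(K)_0$ is the poset $[s]$, and all spaces $M(c,c')$ for $\cat{K}(K)$ are contractible. Hence $Y(K)$ is contractible. The endomorphism of degree one of an object of $\cat{K}(K)$ acts on the corresponding scheme by the base change of $F^j$.

\begin{construction}\label{construction:N}
For a spectral scheme $W$ over $E$, the unit of the structure sheaf induces a natural map $\Gamma_{\text{\'et}}(W,\S_p)\to\Gamma(W,\cO_W)$. Applying this to $X_c$ and $X'_c$ and taking fibers, we obtain a natural transformation
\begin{equation}\label{equation:etale}
	\Gamma_c(U_c,\S_p)\otimes_{\S_p}E\to\Gamma(X_c,\cI_c)
\end{equation}
of functors $\cat{K}(E)\to\Perf(E)$. We denote its cofiber by $N$.
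\end{construction}

\begin{lemma}\label{lemma:etale}
There is a natural homotopy $\tr\Gamma(\cI)\simeq L(F^j)+\tr(N)$. The endomorphism of $N(c)\otimes_EK$ induced by $F$ is nilpotent, and $N=0$ if the pair is ordinary.
\end{lemma}

\begin{proof}
The \'etale site of a spectral scheme depends only on its truncation. So $c\mapsto\Gamma_c(U_c,\S_p)$ factors through $\cat{K}(K)$, and its trace factors through the contractible space $Y(K)$. Evaluating at the object $0$ shows that this trace is $L(F^j)$. The first assertion now follows from~\eqref{equation:additivity}.

After base change to $K$, the map~\eqref{equation:etale} is a Galois twist of $\Gamma_c(U_K,\F_p)\otimes_{\F_p}K\to\Gamma(X_K,\cI_K)$. By the Artin--Schreier sequence, this map is injective on cohomology, and its image is the summand on which Frobenius is bijective. Frobenius is nilpotent on the complementary summand. If that summand is zero, then $N(c)=0$, because $-\otimes_EK$ is conservative on perfect modules.
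\end{proof}

The essential step is the case without fixed points.

\begin{proposition}\label{proposition:vanishing}
Let $(X,\cJ)$ be a pair such that the closed subscheme defined by $\cJ$ contains $X(\F_{q^j})$. Then $\tr\Gamma(\cJ)$ is naturally nullhomotopic.
\end{proposition}

\begin{proof}
We begin with an observation. Let $W$ be a constant tower with $\mu=0$ for $a\geq1$. Let $W'\subseteq W$ be the subtower which equals $W$ in positions at most $s$ and is zero afterwards. Then $\sh W'=0$, because $s<h$. The towers $W'$ and $W$ define equivalent functors on $\cat{K}(E)$, and morphisms of degree one act on the first of them through $\sh W'$. So they act by maps which are naturally null. If $W$ is a module over a constant algebra tower, then $W'$ is a submodule, and the nullhomotopy is linear over that algebra.

This applies to $W=\cJ^r/\cJ^{r+1}$ for $r\geq1$. By Construction~\ref{construction:theta}(2), for the constant family $\Perf(E)$, the trace of $\Gamma(\cJ^r/\cJ^{r+1})$ is naturally null. By~\eqref{equation:additivity}, we may therefore replace $\cJ$ with any of its powers. Let $\pi:\widetilde X\to X$ be the blow-up of $\cJ$. For large $r$, the invertible ideal $\cL=\cJ^r\cO_{\widetilde X}$ satisfies $R\pi_*\cL\simeq\cJ^r$, so that $\Gamma(\cJ^r)\simeq\Gamma(\cL)$. The divisor $D$ defined by $\cL$ contains $\widetilde X(\F_{q^j})$. It remains to treat the pair $(\widetilde X,\cL)$.

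Consider the families $\cat{C}_c=\Perf(\widetilde X_c)$ and $\cat{C}'_c=\Perf(D_c)$. The line bundles $\cL_c$ form a section for the first family, and global sections give a functor as in Construction~\ref{construction:theta}(3). Thus $\tr\Gamma(\cL)$ factors through the first map in
\[
	\Sigma^\infty_+Y(E)\xrightarrow{[\cL]}\Theta(\cat{C})\to\Theta(\cat{C}').
\]
The composite is the class of the section $(\cL/\cL^2)_c$. It is naturally null by the observation above and Construction~\ref{construction:theta}(2). We finish by proving that the second map is an equivalence.

By Lemma~\ref{lemma:pointwise}, we may fix an object $c$ and an endomorphism $u$ of degree one. The spectrum $\THH(\Perf(\widetilde X_c),u^*)$ is the ring of functions on the derived fixed locus of $u$ (cf.~\cite{BFN10,BN13}), and likewise for $D_c$. In particular, both satisfy descent for finite open covers of $\widetilde X$, since $u$ preserves the preimage of every open subset of $\widetilde X$. So we may replace $D\subseteq\widetilde X$ with $\Spec R'\subseteq\Spec R$. We then have a map between cyclic bar constructions, which are connective $\THH(E)$-modules. The map $\THH(E)\to K$ is an isomorphism on $\pi_0$, so equivalences can be tested after base change along it. We are reduced to showing that the animated $k$-algebra
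\[
	Q(R)=R\otimes^{\mathrm{L}}_{R\otimes_kR}R ,
\]
formed with the diagonal and the graph of $F^j$, is the same for $R$ and $R'$.

The cotangent complex of $Q(R)$ is the cofiber of $1-dF^j$ on $\mathbb{L}_{R/k}\otimes_RQ(R)$. It vanishes because $dF=0$. The ring $\pi_0Q(R)$ is the quotient of $R$ by all $x^{q^j}-x$. It is finite \'etale over $k$, and its geometric points are the $\F_{q^j}$-points of $R$. It follows that $Q(R)\simeq\pi_0Q(R)$, and the same holds for $R'$. As $R$ and $R'$ have the same $\F_{q^j}$-points, $Q(R)\to Q(R')$ is an equivalence.
\end{proof}

\begin{theorem}\label{theorem:polygon_formula}
Let $G$ act on a pair $(X,\cI)$. The maps
\[
	\delta_j,\ \tr(N):\B G\times Y(E)\to\Omega^\infty E
\]
are homotopic, naturally in $E\in\cat{R}$. Here $\delta_j$ is constant in the second variable.
\end{theorem}

\begin{proof}
Let $Z\subseteq U$ be the fixed scheme of $F^j$. It is finite \'etale over $k$, and $Z(K)=U(\F_{q^j})$. Let $\cJ$ be the kernel of the surjection $\cI\to\cO_Z$. Proposition~\ref{proposition:vanishing} applies to $\cJ$, so~\eqref{equation:additivity} gives $\tr\Gamma(\cI)\simeq\tr\Gamma(\cO_Z)$.

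The pair $(Z,\cO_Z)$ is ordinary, and $F^j$ is the identity of $Z$. By Lemma~\ref{lemma:etale}, the trace of $\Gamma(\cO_Z)$ is the trace of the identity of $\S_p^{Z(K)}$. This is $[Z(K)]$, because both constructions are maps of $\E_\infty$-monoids from the groupoid of finite sets to $\Omega^\infty\S_p$ which send a point to $1$. Applying Lemma~\ref{lemma:etale} to $(X,\cI)$, we conclude that
\[
	[U(\F_{q^j})]\simeq\tr\Gamma(\cI)\simeq L(F^j)+\tr(N).\qedhere
\]
\end{proof}

\section{The Lefschetz formula}
We now combine Theorems~\ref{theorem:detection} and~\ref{theorem:polygon_formula}. The following construction evaluates a natural function on the universal polygons.

\begin{construction}\label{construction:evaluation}
Let $\cat{Y}\to\cat{R}$ be the cocartesian fibration with fibers $\cat{Y}(E)$. A natural transformation $Y(E)\to\Omega^\infty E$ is the same as a point of $\lim_{\cat{Y}}\Omega^\infty E$.

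Let $\cat{P}$ be the finite poset of triples $(S,i,i')$, where $S\subseteq[s]$ and $i\leq i'$ are elements of $S$. We set $(S,i,i')\leq(S',l,l')$ if $S\subseteq S'$ and $i\leq l\leq l'\leq i'$. The vertices $i$ and $i'$ cut the universal $S$-polygon into a morphism of degree zero and a morphism of degree one, and hence determine an object of $\cat{Y}(T(S))$. This defines a functor $\cat{P}\to\cat{Y}$. The projection $(S,i,i')\mapsto S$ is a cocartesian fibration whose fibers have initial objects. Restriction therefore gives a map of $\S_p$-algebras
\[
	\lim_{\cat{Y}}E\to\lim_{\cat{P}}T(S)\simeq T_s .
\]
By Theorem~\ref{theorem:polygon_formula}, the classes $\delta_j$ and $\tr(N)$ have the same image in $[\Sigma^\infty_+\B G,T_s]$.
\end{construction}

\subsection{Ordinary pairs}\label{subsection:ordinary}

\begin{proof}[Proof of Theorem~\ref{theorem:A}]
Put $a=1+\lfloor\log_p(n/2+1)\rfloor$, so that $n<2p^a-2$. If $a>m$, there is nothing to prove. Otherwise take $h=m$, $s=m-a$ and $b=0$. By Lemma~\ref{lemma:etale} we have $N=0$, so the image of $\delta_1|_B$ in $[\Sigma^\infty_+B,T_s]$ vanishes. By Theorem~\ref{theorem:detection}, the class $\delta_1|_B$ has Adams filtration at least $s+1=m-a+1$.
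\end{proof}

\begin{lemma}\label{lemma:constant}
Let $B$ be a connected CW-complex of dimension less than $(2p-2)t-3$. Every class in $\pi^0_p(B)$ of Adams filtration at least $t$ is a constant in $p^t\Z_p$.
\end{lemma}

\begin{proof}
The class lifts to the $t$th stage of a minimal Adams tower of $\S_p$. By the vanishing theorem of Adams and Liulevicius, we have $\Ext_{\A}^{l,l+i}(\F_p,\F_p)=0$ for $0<i<(2p-2)l-3$ (cf.~\cite[Theorem 3.4.5]{Rav86}). So this stage has homotopy $p^t\Z_p$ in degree zero, and no other homotopy in degrees at most $\dim B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:B}]
By Theorem~\ref{theorem:A} and Lemma~\ref{lemma:constant}, the class $\delta_1|_B$ is constant. By Theorem~\ref{theorem:A} for a point, the constant lies in $q\Z_p$.
\end{proof}

\subsection{Arbitrary pairs}\label{subsection:general}
In general $N$ is not zero, but a high power of Frobenius kills its trace.

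\begin{proof}[Proof of Theorem~\ref{theorem:C}]
Let $n=\dim B$ and choose $a$ with $n<2p^a-2$. Let $h\geq a$ be any multiple of $m$, and put $s=h-a$. We show that $\delta_j|_B$ has Adams filtration at least $s+1$ for all large $j$. As $s$ can be arbitrarily large, the theorem then follows from Lemma~\ref{lemma:constant}.

Put $T'(S)=\tau_{\leq n+s}T(S)$ and $T'_s=\lim_ST'(S)$. The limit is taken over a poset of dimension $s$, so the fiber of $T_s\to T'_s$ is $(n+1)$-connective. By Theorem~\ref{theorem:detection}, it is enough to show that the image of $\tr(N)$ in $[\Sigma^\infty_+B,T'_s]$ vanishes when $b=j-h/m$ is large.

Write $N_b$ for the functor $N$ formed with the exponent $b$. These functors agree on $\cat{K}(E)_0$. The morphism $F:X\to X$ induces a $G$-equivariant natural endomorphism $F$ of $N_0$, and we have $N_b(u)=F^b\circ N_0(u)$ for morphisms $u$ of degree one. Consider the diagram of spectra
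\[
	Q(E,\,g:c\to c',\,u)=\map_E(N_0(c'),N_0(c))
\]
on $\B G\times\cat{Y}$. It has an endomorphism $F$, a section $\nu$ given by $N_0(u)$, and a map to $E$ which sends $f$ to the trace of $f\circ N_0(g)$. The image of $F^b\nu$ under this map is $\tr(N_b)$. Restrict $Q$ to $B\times\cat{P}$, using the base changes of the universal polygons to the rings $T'(S)$. We have to show that $F^b\nu$ vanishes in $\pi_0\lim_{B\times\cat{P}}Q$ for large $b$. This limit is finite, so it commutes with the sequential colimit along $F$. It therefore suffices to show that $F$ is nilpotent on $N_0(c)$ whenever $E$ is truncated.

By Lemma~\ref{lemma:etale}, some power $f$ of $F$ is null on $N_0(c)\otimes_EK$. So $f$ factors through $N_0(c)\otimes_E\tau_{\geq1}E$, and $f^r$ factors through the map
\[
	N_0(c)\otimes_E(\tau_{\geq1}E)^{\otimes_Er}\to N_0(c).
\]
For large $r$ the map $(\tau_{\geq1}E)^{\otimes_Er}\to E$ is null, because its source is $r$-connective and its target is truncated. Hence $f^r$ is null.
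\end{proof}

\begin{thebibliography}{99}

\bibitem{ALNZ22}
S.~Asgarli, K.-W.~Lai, M.~Nakahara, and S.~Zimmermann.
\newblock Bijective Cremona transformations of the plane.
\newblock {\em arXiv:1910.05302}, 2019.

\bibitem{Ax64}
J.~Ax.
\newblock Zeroes of polynomials over finite fields.
\newblock {\em American Journal of Mathematics}, 86:255--261, 1964.

\bibitem{BFN10}
D.~Ben-Zvi, J.~Francis, and D.~Nadler.
\newblock Integral transforms and Drinfeld centers in derived algebraic geometry.
\newblock {\em Journal of the American Mathematical Society}, 23:909--966, 2010.

\bibitem{BN13}
D.~Ben-Zvi and D.~Nadler.
\newblock Nonlinear traces.
\newblock {\em arXiv:1305.7175}, 2013.

\bibitem{BBE07}
P.~Berthelot, S.~Bloch, and H.~Esnault.
\newblock On Witt vector cohomology for singular varieties.
\newblock {\em Compositio Mathematica}, 143:363--392, 2007.

\bibitem{Bre78}
L.~Breen.
\newblock Extensions du groupe additif.
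\newblock {\em Publications Math\'ematiques de l'IH\'ES}, 48:39--125, 1978.

\bibitem{CWZ19}
J.~Campbell, J.~Wolfson, and I.~Zakharevich.
\newblock Derived $\ell$-adic zeta functions.
\newblock {\em Advances in Mathematics}, 354, 2019. arXiv:1703.09855.

\bibitem{Del77}
P.~Deligne.
\newblock Fonctions $L$ mod $\ell^n$ et mod $p$.
\newblock In {\em Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Mathematics 569. Springer, 1977.

\bibitem{DS88}
A.~Dress and C.~Siebeneicher.
\newblock The Burnside ring of profinite groups and the Witt vector construction.
\newblock {\em Advances in Mathematics}, 70:87--132, 1988.

\bibitem{EK01}
M.~Emerton and M.~Kisin.
\newblock Unit $L$-functions and a conjecture of Katz.
\newblock {\em Annals of Mathematics}, 153:329--354, 2001.

\bibitem{Esn03}
H.~Esnault.
\newblock Varieties over a finite field with trivial Chow group of $0$-cycles have a rational point.
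\newblock {\em Inventiones Mathematicae}, 151:187--191, 2003.

\bibitem{Ful78}
W.~Fulton.
\newblock A fixed point formula for varieties over finite fields.
\newblock {\em Mathematica Scandinavica}, 42:189--196, 1978.

\bibitem{GLU21}
A.~Genevois, A.~Lonjou, and C.~Urech.
\newblock Cremona groups over finite fields, Neretin groups, and non-positively curved cube complexes.
\newblock arXiv preprint, 2021.

\bibitem{HNS24}
Y.~Harpaz, T.~Nikolaus, and V.~Saunier.
\newblock Trace methods for stable categories I: The linear approximation of algebraic K-theory.
\newblock {\em arXiv:2411.04743}, 2024.

\bibitem{Hoy14}
M.~Hoyois.
\newblock A quadratic refinement of the Grothendieck--Lefschetz--Verdier trace formula.
\newblock {\em Algebraic \& Geometric Topology}, 14:3603--3658, 2014.

\bibitem{Kal15}
D.~Kaledin.
\newblock Trace theories and localization.
\newblock {\em Contemporary Mathematics}, 643:227--262, 2015.

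\bibitem{KMN23}
A.~Krause, J.~McCandless, and T.~Nikolaus.
\newblock Polygonic spectra and TR with coefficients.
\newblock arXiv preprint, 2023.

\bibitem{Lur18}
J.~Lurie.
\newblock Elliptic cohomology II: Orientations.
\newblock Preprint, 2018.

\bibitem{NS18}
T.~Nikolaus and P.~Scholze.
\newblock On topological cyclic homology.
\newblock {\em Acta Mathematica}, 221:203--409, 2018.

\bibitem{Pri70}
S.~Priddy.
\newblock Koszul resolutions.
\newblock {\em Transactions of the American Mathematical Society}, 152:39--60, 1970.

\bibitem{Rav86}
D.~Ravenel.
\newblock {\em Complex cobordism and stable homotopy groups of spheres}.
\newblock Academic Press, 1986.

\bibitem{Tak12}
M.~Takata.
\newblock Deligne's conjecture on the Lefschetz trace formula for $p^n$-torsion \'etale cohomology.
\newblock {\em arXiv:1205.1753}, 2012.

\end{thebibliography}

\end{document}
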